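\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teorema}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definizione}{Definition}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{center}
{\Large\sc Horseshoes from Symmetry}\\[8pt]
{\large\it A proof of chaos for explicit Beltrami fields\\ of the hexagonal and cubic lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fr\'e and Trigiante organized periodic Beltrami fields by means of the Universal Classifying Groups $\mathfrak U_{72}$ and $\mathrm G_{1536}$, and inferred from plots of streamlines that the highly symmetric fields are chaotic. Here chaos is proved for explicit infinite families on both lattices. The flow with triangular cells has a horseshoe for every hexagonal momentum orbit of type 3 or 4. The flow with square cells has one for every aspect ratio. Neither result involves a small parameter or a genericity assumption. A spherical version of the theorem gives horseshoes for the tetrahedral Chandrasekhar--Kendall mode in $\R^3$, and for an explicit field with full octahedral symmetry, up to time reversal, on every large admissible layer of the cubic lattice. The cause of the chaos is the symmetry itself: it forces lines of stagnation points, which focus the neighbouring streamlines with unbounded strength.
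\end{abstract}

\section{Introduction}
Fr\'e and Sorin \cite{FS} classified the solutions of $\nabla\times\mathbf u=\lambda\mathbf u$ on the cubic torus through the representations of a finite group $\mathrm G_{1536}$. Fr\'e and Trigiante \cite{FT} constructed its hexagonal counterpart $\mathfrak U_{72}$ and proposed, as their main message, that large hidden symmetry favours chaotic streamlines. Their evidence is graphical. The aim of the present paper is to prove chaos for explicit fields whose streamline patterns have these maximal symmetries.

The rigorous results known to us are of three kinds. The first concerns the ABC flows \cite{Dombre}, for which chaos or non-integrability has been established near the integrable cases \cite{ZKLH,SL}. For $A=B=C$, Ziglin \cite{Ziglin} excluded analytic first integrals, which does not imply positive entropy. The second kind uses perturbation and approximation theory. In this way Enciso, Peralta-Salas and Romaniega \cite{EPR} showed that a Gaussian random Beltrami field has horseshoes almost surely in $\R^3$, and with probability tending to one at high frequency on the cubic torus (see also \cite{BFP}). Such theorems cannot decide the case of a given field made of four or six waves. The third kind is entropy forcing for Reeb flows, recently completed by Cristofaro-Gardiner and Edtmair \cite{CE}. It applies to fields without zeros, whereas our symmetric cellular flows vanish on whole lines.

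Our proof makes use of those zeros. It rests on three observations.
\begin{description}
\item[A)] For a field with one vertical mode and regular cells, the streamlines project onto the geodesics of an explicit singular surface (section \ref{geo}).
\item[B)] Near the axes and lids of the cells the return map is a twist map. The stagnation lines give it a focusing kick with unbounded derivative (section \ref{ret}).
\item[C)] Local minimizers of the action therefore avoid the stagnation lines. This produces orbits with arbitrary itineraries and bounded return times (section \ref{var}).
\end{description}
The new results are Theorem \ref{main} and the following consequences of it (section \ref{land}).
\begin{enumerate}
\item On the hexagonal lattice, the triangular flow of \emph{every} momentum orbit of type 3 or 4 has a horseshoe. Infinitely many of these flows span one-dimensional representations of $\mathfrak U_{72}$.
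\item The square flow has a horseshoe for \emph{every} aspect ratio, in particular for all cubic momenta $(p,p,r)$ and $(p,0,r)$ with $pr\ne0$.
\item The Beltrami field in $\R^3$ generated by $j_3(|\mathbf x|)\,xyz/|\mathbf x|^3$ has infinitely many horseshoes. For all large admissible layers, an explicit lattice sum gives a chaotic field spanning a one-dimensional representation of $\mathrm G_{1536}$.
\end{enumerate}

Several ideas are borrowed. The use of a second derivative of the action to exclude minimizing orbits is due to Mather \cite{MaG}, and the effect of a curvature singularity on invariant curves was studied by Hubacher \cite{Hub}. The passage from gaps to entropy belongs to Aubry--Mather theory \cite{Ban,MaV,Ang}. We prove the version we need, since our map is singular and is controlled only in a non-invariant annulus. The transfer from $\R^3$ to high layers of the torus follows the method of \cite{EPT}.

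\section{Cellular Beltrami Fields and the Main Theorem}
\subsection{Fields with one vertical mode}
Let $f(x,y)$ satisfy $\Delta f=-\mu^2f$, let $k>0$, and put $\lambda=\sqrt{\mu^2+k^2}$ and $\psi=f\sin kz$. The classical formula of \cite{CK},
\begin{equation}\label{u}
\mathbf u=\lambda\,\nabla\times(\psi\,\mathbf e_z)+\nabla\times\nabla\times(\psi\,\mathbf e_z)=
\begin{pmatrix}kf_x\cos kz+\lambda f_y\sin kz\\ kf_y\cos kz-\lambda f_x\sin kz\\ \mu^2f\sin kz\end{pmatrix},
\end{equation}
gives a Beltrami field with eigenvalue $\lambda$. With $\zeta=kz$ and $c=\lambda/k>1$ we have $\mathbf u=kX_c$, where
\begin{equation}\label{X}
X_c=\cos\zeta\;\nabla f+c\sin\zeta\;J\nabla f+\mu^2f\sin\zeta\;\partial_\zeta
\end{equation}
and $J$ is the rotation by a right angle. Rescaling the plane only multiplies $X_c$ by a constant. Formula (\ref{X}) makes sense on $\Sigma\times\R$ for any oriented surface $\Sigma$, any eigenfunction $f$ on $\Sigma$ and any $c>0$.

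\subsection{The three regular cells}
We consider three eigenfunctions $f$, each accompanied by a complex function $w=\varrho e^{i\theta}$. Below, $\omega=e^{2\pi i/3}$ and indices are cyclic.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|c}
\text{cell}&\Sigma&f&w&\mu^2\\ \hline
\text{square}&\R^2&\cos x\cos y&e^{-i\pi/4}(\sin x+i\sin y)/\sqrt2&2\\
\text{triangle}&\{t_1+t_2+t_3=0\}&\frac{2}{3\sqrt3}\sum_j\sin(t_j-t_{j+1})&\frac13\sum_je^{it_j}&2\\
\text{octant}&\mathbb S^2&3\sqrt3\,x_1x_2x_3&x_1^2+\omega x_2^2+\omega^2x_3^2&12
\end{array}
\]
A \emph{cell} is a component of $\{f>0\}$. It is a regular polygon with $N$ sides and angles $\pi/n$. Under the reflections in its sides $f$ is odd and $w$ is even. At the centre $f=1$ and $w=0$, and $w$ has no other zero in the cell. One has $\varrho\le1$, and at the vertices $w^N=1$. Above each vertex lies a vertical line of zeros of $X_c$.

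Two identities will be used:
\begin{gather}
\nabla f\cdot\nabla w=-\tfrac12\mu^2f\,w,\label{id1}\\
(1-\varrho)^n\,g_1(\varrho)=f^2+g_2(\varrho)\sin^2(N\theta/2).\label{id2}
\end{gather}
The data are listed below, together with a multiple $b$ of $\varrho^2$ that is normalized so that $1-f\sim b/2$ at the centre.
\[
\begin{array}{l|c|c|c|c|c}
\text{cell}&N&n&g_1&g_2&b\\ \hline
\text{square}&4&2&(1+\varrho)^2&\varrho^4&2\varrho^2\\
\text{triangle}&3&3&1+3\varrho&16\varrho^3&6\varrho^2\\
\text{octant}&3&2&1+2\varrho&4\varrho^3&3\varrho^2
\end{array}
\]
For the square and the octant both identities follow by substitution. For the triangle, $w$ is the classical deltoid variable \cite{Koo}. With $z_j=e^{it_j}$, the quantity $27f^2=\prod_{i<j}|z_i-z_j|^2$ is the modulus of the discriminant of $z^3-3wz^2+3\bar wz-1$. Hence $f^2=1-6\varrho^2+8\varrho^3\cos3\theta-3\varrho^4$, which is (\ref{id2}). The same product gives $\nabla\log f\cdot\nabla w=-\frac16\sum_{i<j}(z_i+z_j)=-w$, which is (\ref{id1}).

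\subsection{The main theorem}
\begin{definizione}
A \textbf{horseshoe} is a compact invariant hyperbolic set, free of zeros, on which the flow is a suspension of a full shift on at least two symbols.
\end{definizione}
A horseshoe implies positive topological entropy. It survives positive changes of time and $C^1$-small perturbations of the field. We regard $X_c$ as a field on a closed manifold, by taking $\zeta$ modulo $2\pi$ and dividing the plane by any lattice of periods of $f$.

\begin{teorema}\label{main}
The field $X_c$ has a horseshoe in each of the following cases:
\begin{description}
\item[a)] square cells, for every $c>0$ with $c\neq1$;
\item[b)] triangular or octant cells, for every $c>0$ with $3c/4\notin\Z$.
\end{description}
\end{teorema}
The proof needs several lemmas and is completed in section \ref{end}. From now on the cell and $c$ are fixed as in the theorem, and we put
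\[
\tau=2\pi/N,\qquad \Theta=c\pi/2 .
\]
The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ involve positive constants that depend only on the cell and on $c$.

\section{Geometrical Foundations}\label{geo}
\subsection{Rewriting the streamlines as geodesics}
\begin{lemma}
On the closed cell without its centre and vertices, $(f,\theta)$ are orthogonal coordinates, and
\begin{equation}\label{coord}
|\nabla\theta|=\frac{|\nabla f|}{b},\qquad \frac{b_f}{b}=-\frac{\mu^2f}{|\nabla f|^2}.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{id1}), $\theta$ is constant on gradient lines and $\nabla f\cdot\nabla b=-\mu^2fb$. A critical point of $f$ has $fw=0$, so it is the centre or a boundary point. On the boundary only the vertices are critical.

At distance $D$ from the centre, the $N$-fold symmetry gives $1-f\sim\mu^2D^2/4$, so $b\sim\mu^2D^2/2$. Thus the differential of $w$ at the centre is a similarity. It follows that $\theta$ labels the gradient lines, all of which end at the centre. This gives the coordinates and the second formula.

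Put $g=|\nabla f|/|\nabla\theta|$. In these coordinates $\Delta f=|\nabla f|^2g_f/g$, so $g/b$ does not depend on $f$. At the centre $g\sim\mu^2D^2/2\sim b$. Hence $g=b$, and by continuity this also holds on the open sides.
\end{proof}

The function $b(f,\theta)$ is even in $f$, and even and $\tau$-periodic in $\theta$. Replacing $w$ by $\bar w$ if necessary, we have $J\nabla f\cdot\nabla\theta=|\nabla f|^2/b$ on all of $\Sigma$ minus the critical points of $f$. We work in the invariant slab $0<\zeta<\pi$. In the time $d\sigma=|\nabla f|^2dt$, the streamlines satisfy
\begin{equation}\label{red}
f'=\cos\zeta,\qquad \theta'=\frac{c\sin\zeta}{b},\qquad \zeta'=-\frac{b_f}{b}\sin\zeta .
\end{equation}
These are the geodesic equations of the metric $c^2df^2+b^2d\theta^2$. We introduce the angular momentum and its logarithm:
\[
I=b\sin\zeta,\qquad \ell=\log I,\qquad I'=c\,b_\theta\sin^2\zeta/b .
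\]
The vector field (\ref{red}) lies in the kernel of the closed form $dI\wedge d\theta+c\sin\zeta\,df\wedge d\zeta$. Therefore the transition maps between level sets of $f$ preserve the area $dI\wedge d\theta$.

\subsection{The centre and the vertices}
Where $f\geq\frac12$, identity (\ref{id2}) expresses $f=F(b,\theta)$ as a smooth function of $\sqrt b$ and $\theta$, with
\begin{equation}\label{F}
F=1-\tfrac12b+a\,b^{3/2}\cos3\theta-Q(\theta)\,b^2+O(b^{5/2}).
\end{equation}
For the square $a=0$ and $Q=\frac18\sin^22\theta$. For the triangle $a=4\cdot6^{-3/2}$ and $Q=\frac16$. For the octant $a=3^{-3/2}$ and $Q=\frac18$.

Where $0\le f\le\frac12$, the function $b$ is bounded away from zero. It is smooth except at the vertices $f=0$, $\theta\in\tau\Z$. Let $\|\theta\|$ be the distance from $\theta$ to $\tau\Z$, and put
\[
d=\|\theta\|+f,\qquad \nu=2-\frac2n,\qquad \Gamma(\theta)=\int_0^{1/2}d^{-\nu}\,df,\qquad U(\theta)=\int_0^{1/2}b^{-2}\,df .
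\]
Since $\nu\in\{1,\frac43\}$, we have $\Gamma\ge C^{-1}$ and $\|\theta\|\Gamma\le C$, and $\Gamma\to\infty$ as $\|\theta\|\to0$.

\begin{lemma}\label{vertex}
For $j=1,2,3$ one has $|\partial_\theta^jb|\le Cd^{2-\nu-j}$. Moreover $|U''|\le C\Gamma$, and $U''\ge C^{-1}\Gamma$ when $\|\theta\|>0$ is small.
\end{lemma}
\begin{proof}
It suffices to work near $f=\theta=0$. Put $\alpha^2=N^2g_2(1)/4$ and $(f,\alpha\theta)=D(\cos\chi,\sin\chi)$. Let $s=D^{2/n}$ and $1-\varrho=sY$. After division by $D^2$, equation (\ref{id2}) is analytic in $(s,\chi,Y)$, and at $s=0$ it reads $g_1(1)Y^n=1$. By the implicit function theorem $Y$ is analytic in $(s,\chi)$. Hence
\[
b^{-2}=\mathrm{const}+\gamma\,(f^2+\alpha^2\theta^2)^{1/n}+s^2G(s,\chi),
\]
with $\gamma>0$ and $G$ analytic. Each $\theta$-derivative costs a factor $1/D$, which gives the upper bounds.

The second derivative of $s^2G$ is $O(D^{4/n-2})$, which contributes $O(1)$ to $U''$. For $n=2$ the middle term contributes
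\[
\gamma\alpha^2\int_0^{1/2}\frac{f^2\,df}{(f^2+\alpha^2\theta^2)^{3/2}}=\gamma\alpha^2\log\frac1{|\theta|}+O(1).
\]
For $n=3$ it contributes
\[
\tfrac23\gamma\alpha^2\,|\alpha\theta|^{-1/3}\int_0^\infty\frac{y^2-\frac13}{(1+y^2)^{5/3}}\,dy+O(1).
\]
Integrating the derivative of $y(1+y^2)^{-2/3}$ shows that $\int_0^\infty(1-\frac13y^2)(1+y^2)^{-5/3}dy=0$. The last displayed integral therefore equals $\frac89\int_0^\infty y^2(1+y^2)^{-5/3}dy>0$.
\end{proof}

\section{The Return Map}\label{ret}
Start a solution of (\ref{red}) at $f=0$, with $\zeta<\pi/2$ and $I$ small. As the estimates below show, it crosses $f=\frac12$, turns at $\zeta=\pi/2$, and comes back to $f=0$. This defines a map $T(\theta,I)=(\hat\theta,\hat I)$, where $\theta$ is lifted to $\R$.

The symmetry $(f,\zeta)\mapsto(-f,\pi-\zeta)$ shows that the next passage, through $f<0$, is described by the same map. The symmetry $(\theta,\zeta,\sigma)\mapsto(-\theta,\pi-\zeta,-\sigma)$ gives
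\begin{equation}\label{fact}
T=\mathcal R\,\mathcal O^{-1}\mathcal R\circ\mathcal E\circ\mathcal O,\qquad \mathcal RT\mathcal R=T^{-1},\qquad \mathcal R(\theta,I)=(-\theta,I).
\end{equation}
Here $\mathcal O$ leads from $f=0$ to $f=\frac12$, and $\mathcal E$ is the passage through $f\ge\frac12$. Jacobian matrices are written in the variables $(\theta,\ell)$. We use the notation
\[
\mathsf L(\kappa)=\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix}.
\]

\subsection{The passage near the walls}
\begin{lemma}\label{outer}
For small $I$, the map $\mathcal O$ extends across $\theta\in\tau\Z$ as an area-preserving homeomorphism onto its image, and it moves $(\theta,\ell)$ by $O(I)$. For $\theta\notin\tau\Z$,
\[
D\mathcal O=\begin{pmatrix}1+O(I)&cIU(\theta)+O(I^2)\\0&1+O(I)\end{pmatrix}\mathsf L(\kappa),\qquad \kappa=\tfrac c2\,I\,U''(\theta)+O(I^2\Gamma).
\]
\end{lemma}
\begin{proof}
With $f$ as time, (\ref{red}) becomes
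\[
\frac{d\theta}{df}=\Phi=\frac{cI}{b\sqrt{b^2-I^2}},\qquad \frac{d\ell}{df}=\Psi=\frac{cI\,b_\theta}{b^2\sqrt{b^2-I^2}} .
\]
By Lemma \ref{vertex},
\[
\Phi,\Phi_\ell=O(I),\qquad \Phi_\theta,\Psi,\Psi_\ell=O(Id^{1-\nu}),\qquad \Psi_\theta=-\tfrac c2I\,\partial_\theta^2(b^{-2})+O(I^3d^{-\nu}).
\]
Since $f^{1-\nu}$ is integrable, solutions exist on $[0,\frac12]$ for all data with small $I$ given at either end. Along them $\ell$ changes by $O(I)$ and $\theta(f)-\theta(0)=O(If)$. In particular $d\asymp\|\theta(0)\|+f$.

Let $(\xi,\upsilon)$ solve the linearized equations, and let $m=\sup|\upsilon|$. Gronwall's inequality applied to the first equation, followed by substitution in the second, gives
\begin{equation}\label{lin}
\begin{aligned}
\xi(f)&=\xi(0)\big(1+O(I)\big)+O(Ifm),\\
\upsilon(f)&=\upsilon(0)+\xi(0)\Big(\int_0^f\Psi_\theta\,df+O(I^2\Gamma)\Big)+O(Im).
\end{aligned}
\end{equation}
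When $\xi(0)=0$ this uses only $d\ge f$. It then applies also to the difference of two solutions issuing from a vertex with the same $I$, and gives $m=0$. Solutions are thus unique for all data. By the Arzel\`a--Ascoli theorem they depend continuously on the data. Since the equations are smooth for $f>0$, the map $\mathcal O$ is injective, and so it is a homeomorphism onto its image.

For the data $(0,1)$, (\ref{lin}) gives $\upsilon=1+O(I)$ and $\xi=O(If)$. Then $\xi(\frac12)=\int\Phi_\ell\,df+O(I^2)=cIU+O(I^2)$. These bounds are uniform in $\theta$, so the images of the lines $\theta\in\tau\Z$ are Lipschitz curves. They have zero area, and $\mathcal O$ preserves area.

For the data $(1,0)$ we get $m=O(I\Gamma)$ and
\[
\upsilon(\tfrac12)=\int_0^{1/2}\Psi_\theta\,df+O(I^2\Gamma)=-\tfrac c2IU''+O(I^2\Gamma).
\]
In the last step $\theta(f)$ was replaced by $\theta(0)$, at a cost $I\int O(If\,d^{-1-\nu})\,df=O(I^2\Gamma)$. Finally put $\kappa=-(D\mathcal O)_{21}/(D\mathcal O)_{22}$. Then $D\mathcal O\,\mathsf L(-\kappa)$ is upper triangular, has the same second column as $D\mathcal O$, and has determinant $1+O(I)$.
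\end{proof}

\subsection{The passage along the axis}
\begin{lemma}\label{inner}
The map $\mathcal E$ moves $(\theta,\ell)$ by $(\Theta,0)+O(\sqrt I)$. Moreover $D\mathcal E=\mathbf 1+O(\sqrt I)$ and
\begin{equation}\label{E12}
(D\mathcal E)_{12}=K\sqrt I\cos\big(3\theta+\tfrac32\Theta\big)+2c\big[Q(\theta)+Q(\theta+\Theta)\big]I\log\frac1I+O(I),
\end{equation}
where $K$ is a constant, equal to zero for the square.
\end{lemma}
\begin{proof}
With $\zeta$ as time the equations are
\begin{equation}\label{zeta}
\frac{d\theta}{d\zeta}=-cF_b,\qquad \frac{d\ell}{d\zeta}=\frac{cF_\theta}{b},\qquad b=\frac{e^\ell}{\sin\zeta}.
\end{equation}
By (\ref{F}), the right side is $(c/2,0)+O(\sqrt b)$, and its Jacobian $\mathcal A$ is $O(\sqrt b)$. Since $(\sin\zeta)^{-1/2}$ is integrable,
\[
\theta(\zeta)=\theta+c\zeta/2+O(\sqrt I),\qquad \ell(\zeta)=\ell+O(\sqrt I).
\]
The passage runs from $\zeta_0$ to $\pi-\zeta_1$, where $\sin\zeta_i=e^\ell/b(\frac12,\theta)$ is evaluated at the entrance and at the exit. So $\zeta_i\asymp I$, and $\delta\zeta_i=\tan\zeta_i\,(\delta\ell-b_\theta\,\delta\theta/b)$.

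Thus $D\mathcal E$ is the fundamental matrix $\mathbf 1+\int\mathcal A\,d\zeta+O(I)$, multiplied on each side by an \emph{end factor} $\mathbf 1+O(I)$ that accounts for $\delta\zeta_i$. The $(1,2)$ entry of an end factor is $cF_b\tan\zeta_i$. Furthermore
\[
\mathcal A_{12}=-c\,bF_{bb}=-\tfrac34ca\sqrt b\cos3\theta+2cQ(\theta)\,b+O(b^{3/2}).
\]
We integrate this from $\zeta_0$ to $\pi-\zeta_1$. The last term contributes $O(I)$, and so do the errors in $\theta(\zeta)$ and $\ell(\zeta)$. The second term gives the logarithm in (\ref{E12}). In the first term the integral can be extended to $(0,\pi)$ at a cost $O(I)$. This yields (\ref{E12}) with
\[
K=-\tfrac34ca\int_0^\pi\cos\big(\tfrac{3c}2(\zeta-\tfrac\pi2)\big)(\sin\zeta)^{-1/2}d\zeta .
\]
\end{proof}

\subsection{The twist property}
The first term in (\ref{E12}) changes sign. We remove it by using the angle
\[
\varphi=\theta+A\sqrt I\sin3\theta ,
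\]
where $A=0$ for the square and $A=-K/\sin\frac32\Theta$ otherwise. This is where $3c/4\notin\Z$ is used. The change of variables commutes with $\mathcal R$ and with translation by $\tau$, and $\|\varphi\|\asymp\|\theta\|$.

\begin{lemma}\label{twist}
Let $I$ be small and $\varphi,\hat\varphi\notin\tau\Z$. In the variables $(\varphi,\ell)$,
\begin{equation}\label{tw}
t:=\frac{\partial\hat\varphi}{\partial\ell}\ge C^{-1}I,\qquad \frac{\partial\hat\varphi}{\partial\varphi}=1+O(\sqrt I)-\tilde\kappa\,t ,
\end{equation}
where $\tilde\kappa\ge C^{-1}I\,\Gamma(\theta)$ when $\|\varphi\|$ is small.
\end{lemma}
\begin{proof}
Put $s(\theta)=\frac12A\sqrt I\sin3\theta=O(\sqrt I\,\|\theta\|)$. The vector $\partial_\ell$ at fixed $\varphi$ has the components $\big(-s(1+O(\sqrt I)),\,1\big)$ in the variables $(\theta,\ell)$. Since $\|\theta\|\Gamma\le C$, the shear $\mathsf L(\kappa)$ changes it only by $O(I^{3/2})$. We factor as in Lemma \ref{outer}. The Jacobian of $\mathcal O$ with respect to $(\varphi,\ell)$ is then
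\[
\begin{pmatrix}1+O(\sqrt I)&-s(\theta)+O(I)\\0&1+O(I)\end{pmatrix}\mathsf L(\tilde\kappa),\qquad\tilde\kappa=\kappa\big(1+O(\sqrt I)\big).
\]
Lemma \ref{vertex} gives the bound on $\tilde\kappa$.

By (\ref{fact}), $DT=\mathsf L(\hat\kappa)\,B\,\mathsf L(\tilde\kappa)$ for some $\hat\kappa$, with $B=\mathbf 1+O(\sqrt I)$. This gives the second formula in (\ref{tw}), and
\[
t=B_{12}=(D\mathcal E)_{12}+s(\theta+\Theta)-s(\theta)+O(I).
\]
Our choice of $A$ cancels the terms of order $\sqrt I$, so that
\begin{equation}\label{t}
t=2c\big[Q(\theta)+Q(\theta+\Theta)\big]I\log\frac1I+O(I).
\end{equation}
The bracket has a positive minimum, except for the square with $c\in\Z$.

Consider that remaining case, where $c\geq2$. If the bound on $t$ failed, there would be a sequence with $I\to0$ and $\limsup t/I\le0$. By (\ref{t}) and periodicity we may assume $\theta\to0$. For the square,
\[
F^2=1-b+\tfrac14b^2\cos^22\theta,\qquad F_{bb}=-\frac{\sin^22\theta}{4F^3},\qquad \mathcal A=O(b).
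\]
All the factors of $B$ are therefore $\mathbf 1+O(I\log\frac1I)$, and their $(1,2)$ entries add up to $t+o(I)$.

On the lines $\theta\in\tau\Z$ one has $b=2(1-f)$. Hence $U=\frac14$ and $F_b=-\frac12$ there, and $b=1$ at $f=\frac12$. The two passages near the walls thus contribute $cI/2+o(I)$, and the two end factors contribute $-cI+o(I)$. Since $0<F\le1$, Fatou's lemma gives
\[
\liminf\frac1I\int\mathcal A_{12}\,d\zeta\ \ge\ \frac c4\int_0^\pi\frac{\sin^2c\zeta}{\sin\zeta}\,d\zeta=\frac c2\sum_{j=1}^c\frac1{2j-1}.
\]
Adding the contributions, $\liminf t/I\ge c/6$. This is a contradiction.
\end{proof}

\subsection{The generating function}
The momentum conjugate to $\varphi$ is $P=\int_0^I\partial_\varphi\theta\,dI$. It is invariant under $\mathcal R$. Both $P$ and $\partial_\ell P$ are $I(1+O(\sqrt I))$, and $\partial_\varphi P=O(I^{3/2})$. We call $v=\hat\varphi-\varphi-\Theta$ the \emph{excess} of a step.

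\begin{lemma}\label{gen}
There are $\delta>0$ and a $C^1$ function $h(\varphi,\hat\varphi)$ on the strip $0\le v\le\delta$ such that $T(\varphi,-\partial_1h)=(\hat\varphi,\partial_2h)$ in the variables $(\varphi,P)$. It has the following properties.
\begin{description}
\item[H1)] $h(\varphi+\tau,\hat\varphi+\tau)=h(\varphi,\hat\varphi)$.
\item[H2)] $h=\partial_1h=\partial_2h=0$ for $v=0$, and $\partial_1h<0<\partial_2h$ for $v>0$.
\item[H3)] $h(z\vee\tilde z)+h(z\wedge\tilde z)\le h(z)+h(\tilde z)$, where $\vee$ and $\wedge$ denote the componentwise maximum and minimum.
\item[H4)] For each compact interval $\mathcal V\subset(0,\delta)$ and all small $\eta>0$, the function $x\mapsto h(x_-,x)+h(x,x_+)+x^2/2$ is concave on $(-\eta,\eta)$, whenever both excesses stay in $\mathcal V$ on that interval.
\end{description}
\end{lemma}
\begin{proof}
The map $T$ is an area-preserving homeomorphism from an annulus $0\le P\le P_*$ onto its image, once we set $T(\varphi,0)=(\varphi+\Theta,0)$. By Lemma \ref{twist}, $\partial_P\hat\varphi\ge C^{-1}$ wherever $\varphi,\hat\varphi\notin\tau\Z$.

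The set $\{\hat\varphi\in\tau\Z\}$ has zero area, so it meets almost every line $\varphi=\mathrm{const}$ in a closed null set. On each interior complementary interval $\hat\varphi$ increases by $\tau$, so this null set is finite. Hence $\hat\varphi-C^{-1}P$ is nondecreasing on almost every such line, and by continuity on all of them. For small $\delta$, therefore, $P$ and $\hat P$ are continuous functions of $(\varphi,\hat\varphi)$ on the strip, and they are positive for $v>0$.

As in \cite{MaT}, let $h$ be the area of the triangle bounded by $P=0$, the vertical line over $\hat\varphi$, and the image of the vertical line over $\varphi$. Its preimage has the same area, so
\[
h=\int_{\varphi+\Theta}^{\hat\varphi}\hat P(\varphi,x)\,dx=\int_\varphi^{\hat\varphi-\Theta}P(x,\hat\varphi)\,dx .
\]
This gives the generating property, H1 and H2. Property H3 holds because $\partial_1h=-P$ decreases in $\hat\varphi$.

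For $\varphi,\hat\varphi\notin\tau\Z$, implicit differentiation and (\ref{tw}) give
\[
\partial_1^2h=-\partial_\varphi P+\partial_\ell P\,\Big(\frac{1+O(\sqrt I)}{t}-\tilde\kappa\Big).
\]
For $v\in\mathcal V$, the value of $I$ is bounded away from zero. So $\partial_1^2h\to-\infty$ uniformly as $\|\varphi\|\to0$. Reversibility gives $h(\varphi,\hat\varphi)=h(-\hat\varphi,-\varphi)$, so likewise $\partial_2^2h\to-\infty$ as $\|\hat\varphi\|\to0$. Since $h$ is $C^1$, H4 follows for $x_\pm\notin\tau\Z$, and by continuity for all $x_\pm$.
\end{proof}

\section{The Variational Construction of Chaotic Streamlines}\label{var}
\subsection{Orbits with arbitrary itineraries}
A sequence $(x_i)$ that is stationary for the action $\sum h(x_i,x_{i+1})$ is the sequence of angles $\varphi$ along an orbit of $T$.

\begin{lemma}\label{entropy}
There are $v_0,\eta>0$ with the following property. Let $\mathcal K$ be the compact invariant set of orbits of $T$, with $\varphi$ taken modulo $2\pi$, along which $v_0\le v\le\delta/2$ and $\|\varphi\|\ge\eta$ at every step. Then $T$ has positive topological entropy on $\mathcal K$.
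\end{lemma}
\begin{proof}
\emph{Step 1: long segments.} Take a large integer $q$, and an integer $p$ with $3\tau<p\tau-q\Theta\le4\tau$. For $|y-\hat y|\le2\tau$, let $H(y,\hat y)$ be the least action of a segment $x_0=y,x_1,\dots,x_q=\hat y+p\tau$ with excesses in $[0,\delta]$.

The total excess lies in $(\tau,6\tau]$. By H2 we have $h=o(v)$ uniformly, so equal steps give $H=o(1)$ as $q\to\infty$. Since $h$ has a positive lower bound for $v\ge\delta/2$, we can fix $q$ so that all excesses of all minimizing segments are below $\delta/2$.

None of these excesses vanishes. Otherwise a zero excess would be adjacent to a positive one, and by H2 moving their common point would lower the action. It follows that $H$ is continuous and that the minimizing segments form a compact set modulo $\tau$. So their excesses lie in some interval $[v_0,\delta/2]$ with $v_0>0$. Taking the maximum and the minimum of two segments shows that $H$ inherits H3.

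Subtract a constant from $H$, so that the periodic function $\mathcal D(y)=H(y,y)$ has minimum zero. A \emph{path} is a finite sequence $(y_j)$ with steps at most $2\tau$. Its action is $\mathcal S=\sum H(y_j,y_{j+1})$. We \emph{fill} a path by putting $x_{jq}=y_j+jp\tau$ and inserting minimizing segments. Apply H4 with $\mathcal V=[v_0/2,3\delta/4]$ and $\eta<\min(v_0,\tau)/4$. It has two consequences.
\begin{description}
\item[R1)] If an interior point of a filled path locally minimizes the action while the other points are fixed, then its distance from $\tau\Z$ is at least $\eta$.
\item[R2)] If a path in $[-\tau,\tau]$ has an interior point $y_j=0$, then moving it to one of $\pm\eta/2$ lowers $\mathcal S$ by at least $\beta=\eta^2/8$.
\end{description}

\emph{Step 2: a gap.} If $y_j$ is the largest point of a closed path, H3 gives
\[
H(y_{j-1},y_j)+H(y_j,y_{j+1})\ge H(y_{j-1},y_{j+1})+\mathcal D(y_j).
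\]
By induction, every closed path satisfies
\begin{equation}\label{loop}
\mathcal S\ge\sum_j\mathcal D(y_j)\ge0 .
\end{equation}
So a zero $y$ of $\mathcal D$ minimizes $H(y,\cdot)+H(\cdot,y)$, and R1 gives $|y|\ge\eta$. Let $e_-\le-\eta$ and $e_+\ge\eta$ be the zeros of $\mathcal D$ nearest to the origin on either side. Then $e_+-e_-\le\tau$.

If a path $y$ has its ends in $[e_-,e_+]$, then \emph{truncating} it to this interval does not increase $\mathcal S$. Indeed, H3 gives $\mathcal S(y\vee e_-)\le\mathcal S(y)-\mathcal S(y\wedge e_-)$, and $y\wedge e_-$ is closed. The same argument applies at $e_+$.

For $e,\hat e\in\{e_-,e_+\}$, let $\mathfrak m(e,\hat e)$ be the infimum of $\mathcal S$ over paths from $e$ to $\hat e$ in $[e_-,e_+]$. It is finite by (\ref{loop}). For each pair, fix a \emph{transition path} with action below $\mathfrak m+\beta/10$. Choose $\varepsilon<\eta$ so that, on $[e_-,e_+]^2$, changing one argument of $H$ by less than $\varepsilon$ changes $H$ by less than $\beta/10$.

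\emph{Step 3: constrained minimizers.} Let $M$ be a large integer, exceeding the lengths of the transition paths. Define the windows $J_k=[2kM,(2k+1)M]$. Given a word $e_0,\dots,e_m$ in the letters $e_\pm$, minimize $\mathcal S$ over the paths in $[e_-,e_+]$ such that
\[
y_0=e_0,\qquad y_{(2m+1)M}=e_m,\qquad e_k\,y_j\ge0\quad\text{for }j\in J_k .
\]
Let $y$ be a minimizer, and let $C_0$ be the maximum of $|H|$ on $[e_-,e_+]^2$.

Replacing the interior values on $J_k$ by $e_k$ shows that the action of $y$ on $J_k$ is at most $2C_0$. Closing this piece and using (\ref{loop}) gives $\sum_{J_k}\mathcal D(y_j)\le3C_0$. Now $\mathcal D>0$ on $(e_-,e_+)$. So if $M$ is large, independently of the word, each window has an interior index $j_k$ with $|y_{j_k}-e_k|<\varepsilon$. For the first and the last window we take instead $j_0=0$ and $j_m=(2m+1)M$.

Between $j_k$ and $j_{k+1}$, compare $y$ with the admissible path that equals $e_k$ on the rest of $J_k$, follows the transition path, and then equals $e_{k+1}$. The action of $y$ on this stretch is therefore less than $\mathfrak m(e_k,e_{k+1})+3\beta/10$.

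Suppose that $y_j=0$ somewhere on the stretch. Apply R2, and then move the two ends to $e_k$ and $e_{k+1}$. The result is a path with action less than $\mathfrak m(e_k,e_{k+1})-\beta/2$, which is impossible. Hence $y$ never vanishes.

Every nearby path with the same ends thus obeys the sign constraints, and its truncation is admissible. So $y$ is an unconstrained local minimizer. The filled path is stationary, and by R1 its points are at distance at least $\eta$ from $\tau\Z$.

\emph{Step 4: entropy.} By compactness, each bi-infinite word $(e_k)$ is realized by an orbit in $\mathcal K$ with $y_j\in[e_-,e_+]$ and with the prescribed signs on the windows. If two words differ at $k$, the corresponding angles at time $2kMq$ differ by an amount between $2\eta$ and $\tau\le2\pi/3$. The entropy is therefore at least $\log2/(2Mq)$.
\end{proof}

\subsection{Conclusion of the proof}\label{end}
We use Katok's theorem \cite{Katok} in the form proved for flows by Lian and Young \cite{LY}: a $C^2$ flow has a horseshoe if it has a compactly supported ergodic invariant measure with positive entropy and at most one zero Lyapunov exponent.

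\begin{proof}[Proof of Theorem \ref{main}]
The solutions of (\ref{red}) through $\mathcal K$ form a compact invariant set that avoids the centres and the vertices. On this set $|\nabla f|^2$ is a positive continuous function of $(f,\theta)$. In the original time, the flow on it is therefore a suspension of $T^2|_{\mathcal K}$ with a positive continuous return time. It has positive entropy, by Lemma \ref{entropy}, the variational principle and Abramov's formula.

This flow is a factor of the restriction of $X_c$ to a compact invariant set, after passing if necessary to a finite cover on which $w$ is defined. Finite covers do not change entropy. So $X_c$ has an ergodic measure of positive entropy. In dimension three, Ruelle's inequality for the flow and for its inverse shows that this measure has one positive, one negative and one zero exponent. The quoted theorem gives a horseshoe.
\end{proof}

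\section{Chaos from Symmetry in the Two Landscapes}\label{land}
\subsection{The hexagonal landscape}
In the classification of \cite{FT}, a momentum orbit of type 3 or 4 is labelled by two positive integers $p,r$. It consists of a horizontal regular hexagon placed at the two heights $\pm r/\sqrt2$. The squared radius of the hexagon is $2p^2/3$ for type 3 and $2p^2$ for type 4. Let $\mathbf k_1,\mathbf k_2,\mathbf k_3$ be alternate vertices of the hexagon. The \emph{triangular flow} of the orbit is the field (\ref{u}) with
\[
f=\sum_{j=1}^3\sin(2\pi\,\mathbf k_j\cdot\mathbf x),\qquad k=\sqrt2\,\pi r .
\]
\begin{teorema}\label{hex}
For all $p,r\ge1$ and for both types, the triangular flow has a horseshoe on the hexagonal torus. Its symmetry group has the full point group $\mathrm{Dih}_6$. If $3$ divides $r$, it spans a one-dimensional representation of $\mathfrak U_{72}$.
\end{teorema}
\begin{proof}
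For the two types, $c^2=1+4p^2/(3r^2)$ and $c^2=1+4p^2/r^2$ respectively. If $c=4j/3$ with $j\in\Z$, then $(6p/r)^2$ equals $3(16j^2-9)$ or $16j^2-9$. These integers are congruent to $5$ and $7$ modulo $8$, so they are not squares. Hence Theorem \ref{main} applies.

Each element of $\mathrm{Dih}_6$ maps the triple $\{\mathbf k_j\}$ to itself or to its negative, and preserves $\sin kz\,\mathbf e_z$. It therefore maps $\mathbf u$ to $\pm\mathbf u$. The sign can be corrected by the translation $z\mapsto z+\pi/k$. The remaining generator of $\mathfrak U_{72}$ is the translation by one sixth of the vertical period. When $3$ divides $r$, it multiplies $\mathbf u$ by $(-1)^{r/3}$.
\end{proof}

\subsection{The cubic landscape}
We write the cubic torus as $\R^3/2\pi\Z^3$. Since $c>1$ for every field (\ref{u}), part a) of Theorem \ref{main} gives at once the following.
\begin{teorema}\label{sq}
For all $p,k>0$, the fields (\ref{u}) with $f=\cos px\cos py$ or with $f=\cos px+\cos py$ have a horseshoe on their torus of periods. In particular this holds on the cubic torus for all positive integers $p,k$.
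\end{teorema}
The second pattern is a rotated and rescaled copy of the first. These fields have the point group $\mathrm{Dih}_4$. The full octahedral symmetry is reached through the octant.

Let $j_3$ be the spherical Bessel function, let $\psi_0=j_3(|\mathbf x|)\,3\sqrt3\,xyz/|\mathbf x|^3$, and consider the Chandrasekhar--Kendall mode
\[
\mathbf V=\nabla\times(\psi_0\,\mathbf x)+\nabla\times\nabla\times(\psi_0\,\mathbf x),\qquad \nabla\times\mathbf V=\mathbf V .
\]
Put $Y(\mathbf k)=k_1k_2k_3$ and $\mathbf m(\mathbf k)=\nabla Y(\mathbf k)\times\mathbf k$. The lattice sum
\begin{equation}\label{UL}
\mathbf U_L(\mathbf x)=\sum_{\mathbf k\in\Z^3,\ |\mathbf k|^2=L}\Big[\mathbf m(\mathbf k)\sin(\mathbf k\cdot\mathbf x)+\frac{\mathbf k\times\mathbf m(\mathbf k)}{\sqrt L}\cos(\mathbf k\cdot\mathbf x)\Big]
\end{equation}
is a Beltrami field with eigenvalue $\sqrt L$. For $g\in\mathrm O_{24}$ one has $Y(g\mathbf k)=\chi_2(g)Y(\mathbf k)$, where $\chi_2$ is the sign character. Hence $\mathbf U_L(g\mathbf x)=\chi_2(g)\,g\,\mathbf U_L(\mathbf x)$. The group $\mathrm G_{1536}$ is generated by $\mathrm O_{24}$ and the quarter-period translations, so $\mathbf U_L(4\mathbf x)$, when nonzero, spans a one-dimensional representation of it.

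We call $L$ \emph{admissible} if $L\not\equiv0,4,7\pmod8$. We use the theorem of \cite{Duke,DSP}: as $L\to\infty$ through admissible values, the $N_L$ points $\mathbf k/\sqrt L$ in (\ref{UL}) become equidistributed on $\mathbb S^2$.

\begin{teorema}\label{cub}
\begin{description}
\item[a)] For every large integer $j$, the field $\mathbf V$ has a horseshoe in the shell $2\pi j-\frac\pi2<|\mathbf x|<2\pi j+\frac{3\pi}2$.
\item[b)] For every sufficiently large admissible $L$, the field $\mathbf U_L$ has a horseshoe.
\item[c)] For every sufficiently large admissible $L$, the layer $|\mathbf k|^2=16L$ contains a $\mathrm G_{1536}$-invariant field with a horseshoe.
\end{description}
\end{teorema}
\begin{proof}
a) Write $R=|\mathbf x|$ and
\[
S(R)=Rj_3(R)=\Big(1-\frac{15}{R^2}\Big)\cos R+\Big(\frac{15}{R^3}-\frac6R\Big)\sin R,
\]
so that $S''+S=12S/R^2$. With the function $f$ of the octant, one finds on $\mathbb S^2\times(0,\infty)$
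\[
R^2\,\mathbf V=S'(R)\,\nabla f+S(R)\,J\nabla f+12\,f\,S(R)\,\partial_R .
\]
Put $R=2\pi j-\frac\pi2+\zeta$. As $j\to\infty$, this field converges in $C^1$ on $\mathbb S^2\times[0,2\pi]$ to the octant field $X_1$. By Theorem \ref{main}, $X_1$ has a horseshoe. The horseshoe avoids the invariant spheres $\zeta\in\pi\Z$, since they carry gradient flows. It is thus a compact subset of $\mathbb S^2\times(0,2\pi)$, and it persists for large $j$.

b) The function $\psi_0$ is a nonzero multiple of $\int_{\mathbb S^2}Y(\mathbf n)\sin(\mathbf n\cdot\mathbf x)\,d\mathbf n$. The rotation generators $\mathbf x\times\nabla$ commute with this integral transform. So $\mathbf V$ is a nonzero multiple of
\[
\int_{\mathbb S^2}\big[\mathbf m(\mathbf n)\sin(\mathbf n\cdot\mathbf x)+\mathbf n\times\mathbf m(\mathbf n)\cos(\mathbf n\cdot\mathbf x)\big]\,d\mathbf n .
\]
By equidistribution, $N_L^{-1}L^{-3/2}\,\mathbf U_L(\mathbf y/\sqrt L)$ converges to a nonzero multiple of $\mathbf V(\mathbf y)$, in $C^1$ on every ball. Fix a ball that contains a horseshoe of $\mathbf V$. This horseshoe persists for large $L$.

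c) The field $\mathbf W(\mathbf x)=\sum_{g\in\mathrm O_{24}}g\,\mathbf U_L(g^{-1}\mathbf x-\mathbf x_0)$ is $\mathrm O_{24}$-invariant. Put $\mathbf x=\mathbf x_0+\mathbf y/\sqrt L$ and normalize as in b).

For $g\ne1$, each $\mathbf y$-derivative of the corresponding term is a trigonometric polynomial in $\mathbf x_0$. It has $N_L$ coefficients of size $O(1/N_L)$ and frequencies $(g-1)\mathbf k$. Each frequency occurs at most twice, because a line meets a sphere in at most two points. Its mean square over $\mathbf x_0$ is therefore $O(1/N_L)$.

By Sobolev's inequality we can choose $\mathbf x_0=\mathbf x_0(L)$ so that all these terms tend to zero in $C^1$ on the fixed ball. The term with $g=1$ then supplies a horseshoe, and $\mathbf W(4\mathbf x)$ is the required field.
\end{proof}
Part c) could also be derived from the chaotic field constructed in \cite{EPR}. Parts a) and b) concern prescribed fields and need Theorem \ref{main}.

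\section{Conclusions}
We have proved \emph{chaos from symmetry} for explicit infinite families on both lattices of \cite{FT}. They include fields whose streamline patterns are preserved by the whole of $\mathfrak U_{72}$ or of $\mathrm G_{1536}$. Symmetry enters twice. The rotation axis of the cell makes the limiting return map a rigid rotation, and the reflections in the walls force the stagnation lines that repel the minimizers. Since horseshoes persist, every layer containing one of these fields also contains an open set of chaotic fields.

The results have limits. They concern topological entropy and say nothing about the volume of the chaotic region. The thresholds in Theorem \ref{cub} are not explicit. We do not prove that chaos increases monotonically with the symmetry group, and the two particular singlets plotted in \cite{FT} are not among our fields. The flow with hexagonal cells and the ABC flow with $A=B=C$ also remain outside the method, because they have isolated stagnation points in place of the stagnation lines used here.

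\end{document}
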